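\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Zm}{\mathcal Z}
\newcommand{\CM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CA}{\mathcal A}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\toindis}{\overset{d}{\longrightarrow}}
\newcommand{\toinp}{\overset{\mathbb P}{\longrightarrow}}

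\begin{document}

\title[Fluctuations of the location of the maximum degree in WRGs]{Almost sure fluctuations of the location of the maximum degree in weighted recursive graphs with bounded random weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a weighted recursive graph (WRG), every new vertex sends $m$ edges to older vertices, which are chosen in proportion to their i.i.d.\ weights. For bounded weights, Lodewijks proved that the label $I_n$ of a vertex of maximum degree satisfies $\log I_n/\log n\to\mu$ almost surely, for an explicit constant $\mu$. We determine the almost sure fluctuations of $\log I_n$ by means of an integral test, which is valid for every $m$ and every bounded weight distribution. The test gives the exact order of the error in Lodewijks' theorem. It also gives a law of the iterated logarithm around $\mu\log n$, under a necessary and sufficient condition on the weights. In the same generality, we find the joint limit of the degrees and labels of high-degree vertices, and we characterise the weight distributions for which the labels satisfy a central limit theorem. This answers the question of Lodewijks whether such limit theorems extend from trees to $m>1$.
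\end{abstract}

\maketitle

\section{Introduction}

A weighted recursive graph grows by one vertex at a time. Vertex $n$ carries a weight $W_n$ and has $m\in\N$ outgoing edges, each of which picks its endpoint among $1,\ldots,n-1$ in proportion to the weights. For $m=1$ this is the weighted recursive tree of Borovkov and Vatutin~\cite{BV}, and for $m=1$ and constant weights it is the random recursive tree (RRT). When the weights are i.i.d.\ and bounded, no vertex holds the maximum degree forever. This paper describes how the label $I_n$ of the vertex that holds it at time $n$ fluctuates.

Normalise the weights to have essential supremum one, and put $\theta:=1+\E[W]/m$. The maximum degree is $(1+o(1))\log_\theta n$ almost surely, by Devroye and Lu~\cite{DL} for constant weights and by Lodewijks and Ortgiese~\cite{LO} in general. Addario-Berry and Eslava~\cite{AE} found a Poisson limit for the largest degrees of the RRT. Eslava, Lodewijks and Ortgiese~\cite{ELO} extended it to weighted trees, for particular families of weights.

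As for the location, Banerjee and Bhamidi~\cite{BB} showed that $\log I_n/\log n$ converges in probability for the RRT. The main theorem of Lodewijks~\cite[Theorem 2.3]{Lod}, which is our starting point, states that for all $m$ and all bounded weights,
\begin{equation}\label{eq:lod}
\frac{\log I_n}{\log n}\longrightarrow\mu:=1-\frac{\theta-1}{\theta\log\theta}\qquad\text{almost surely}.
\end{equation}
For $m=1$, and under further assumptions on the weights, the same paper proves that the logarithms of the labels of high-degree vertices are asymptotically normal. Labels and depths in the RRT are treated jointly in~\cite{Lod2}. Recently, Engel and Lodewijks~\cite{EL} obtained Poisson limits for the degrees and Gaussian limits for the labels for every $m$, in an unweighted model with distinct endpoints and freezing. All these refinements of~\eqref{eq:lod} are limits in distribution. We know of no almost sure second-order result, even for the RRT.

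Our main result is an integral test. For every $m$, every bounded weight distribution and every Lipschitz function $h$, it decides whether $\log I_n$ exceeds, or falls below, $h(\log n)$ infinitely often. For the RRT it implies that, almost surely,
\[
\limsup_{n\to\infty}\ \pm\,\frac{\log I_n-\big(1-\frac1{2\log2}\big)\log n}{\sqrt{\log n\,\log\log n}}=\frac1{\sqrt{2\log 2}}.
\]
The method also gives the joint limit of the largest degrees and their labels for every $m$, with no assumption on the weights other than boundedness.

\textbf{Notation.} We write $[n]:=\{1,\ldots,n\}$, and $\Phi$ for the standard normal distribution function. The arrows $\toindis$ and $\toinp$ stand for convergence in distribution and in probability, and `i.o.'\ for `infinitely often'. Random sequences converge in distribution when their finite-dimensional marginals do. Limit points are taken in $[-\infty,\infty]$. In almost sure statements, the constant in $O(\cdot)$ and the threshold in `for all large $n$' may be random.

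\section{Definitions and main results}

\begin{definition}[Weighted Recursive Graph]\label{def:wrg}
Let $m\in\N$, and let $W,W_1,W_2,\ldots$ be i.i.d.\ with values in $(0,1]$ and essential supremum $1$. Put $S_n:=W_1+\cdots+W_n$. The graph $\mathcal G_1$ is the single vertex $1$. The graph $\mathcal G_{n+1}$ consists of $\mathcal G_n$, the vertex $n+1$, and $m$ edges directed out of $n+1$. Given the weights and $\mathcal G_n$, their endpoints are independent, and each equals $i\in[n]$ with probability $W_i/S_n$.
\end{definition}

After rescaling, this covers all positive bounded weights. Let $\Zm_n(i)$ be the in-degree of $i$ in $\mathcal G_n$, with $\Zm_n(i):=0$ for $i>n$. Let $\Delta_n:=\max_i\Zm_n(i)$, and let $\CM_n$ be the set of vertices of in-degree $\Delta_n$. Throughout, $I_n$ is an arbitrary element of $\CM_n$. Our almost sure results hold simultaneously for all choices, including the choice $\min\CM_n$ of~\cite{Lod}.

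Recall $\theta\in(1,2]$ and $\mu$ from the introduction, and set
\[
b:=1-\frac1\theta,\qquad B:=\frac{\theta-1}{\theta-1+W}\in[b,1),\qquad p_d:=\E\big[(1-B)^d\big],\quad d\ge0 .
\]
The number $p_d$ is the limiting proportion of vertices of in-degree at least $d$, called $p_{\ge d}$ in~\cite{Lod}. We also set
\[
t_d:=-\log p_d,\qquad L_d:=t_d-d\log\theta,\qquad d_n:=\max\{d\ge0:np_d\ge1\}.
\]
Let $B_d$ have the tilted law $\nu_d(\dd x):=p_d^{-1}(1-x)^d\,\P(B\in\dd x)$. For $d\geq1$, let $G_d\sim\mathrm{Gamma}(d,1)$ be independent of $B_d$, and define
\[
Y_d:=B_dG_d,\qquad F_d(y):=\P(Y_d\le y).
\]

\begin{theorem}[Integral test for the label of the maximum degree]\label{thm:test}
Consider the WRG of Definition~\ref{def:wrg}, and let $h:[0,\infty)\to\R$ be Lipschitz. Then
\[
\P\big(\log I_n>h(\log n)\text{ i.o.}\big)=
\begin{cases}
0&\text{if }\sum_{d\ge1}\P\big(t_d-Y_d>h(t_d)\big)<\infty,\\[2pt]
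1&\text{otherwise.}
\end{cases}
\]
The same holds with both signs $>$ replaced by $<$.
\end{theorem}

To state explicit consequences, we describe the weights near one by $\psi(x):=-\log\P(W\ge1-x)$, and put
\[
\beta_d:=\E[B_d]=1-\frac{p_{d+1}}{p_d},\qquad \sigma_d^2:=\mathrm{Var}(B_d)=\frac{p_{d+2}}{p_d}-\frac{p_{d+1}^2}{p_d^2},
\]
\[
\kappa_n:=\log n-d_n\beta_{d_n},\qquad s_n:=b\sqrt{\log_\theta n},\qquad \lambda_n:=s_n\sqrt{2\log\log n}.
\]
Some statements involve the regularity condition
\begin{equation}\label{eq:R}
\lim_{d\to\infty}d\sigma_d^2=0.\tag{R}
\end{equation}
The constant $c_\theta:=\frac12(1-\mu-1/\theta)$ lies in $(0,1/2)$, because $1-1/\theta<\log\theta<\theta-1$.

\begin{theorem}[Rate of convergence and law of the iterated logarithm]\label{thm:lil}
Consider the WRG of Definition~\ref{def:wrg}.
\begin{enumerate}
\item[(i)] Almost surely,
\[
c_\theta\le\limsup_{n\to\infty}\frac{|\log I_n-\mu\log n|}{L_{d_n}+\lambda_n}\le1 .
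\]
\item[(ii)] The set of limit points of $(\log I_n-\mu\log n)/\lambda_n$ is almost surely $[-1,1]$ if and only if $\psi(x)=o(x^{-1}\log(1/x))$ as $x\downarrow0$.
\item[(iii)] Under~\eqref{eq:R}, the set of limit points of $(\log I_n-\kappa_n)/\lambda_n$ is almost surely $[-1,1]$.
\end{enumerate}
\end{theorem}

The test also resolves the next order. The hypothesis below is Condition C2 of~\cite{Lod}. It holds, for instance, for beta distributions and whenever $\P(W=1)>0$.

\begin{corollary}\label{cor:third}
Suppose that $\psi(x)=O(x^{-\tau})$ as $x\downarrow0$, for some $\tau\in(0,1)$. For either sign,
\[
\P\Big(\pm(\log I_n-\mu\log n)>s_n\sqrt{2\log\log n+\alpha\log\log\log n}\ \text{ i.o.}\Big)=
\begin{cases}0&\text{if }\alpha>1,\\1&\text{if }\alpha\le1.\end{cases}
\]
\end{corollary}

We turn to limits in distribution. List the vertices of $\mathcal G_n$ as $v_n^1,v_n^2,\ldots$ by decreasing in-degree, breaking ties uniformly at random. Put $\eps_n:=\log_\theta(np_{d_n})$. All limit points of $(\eps_n)$ lie in $[0,1]$, by~\eqref{eq:basic} below.

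\begin{theorem}[Largest degrees and their labels]\label{thm:ppp}
Consider the WRG of Definition~\ref{def:wrg}. Let $P_1>P_2>\cdots$ be the points of a Poisson process on $\R$ with intensity $\theta^{-x}\log\theta\,\dd x$. Independently, let $\chi_1,\chi_2,\ldots$ be i.i.d.\ uniform on $(0,1)$. Along any subsequence on which $\eps_n\to\eps$,
\[
\Big(\Zm_n(v_n^j)-d_n,\ F_{d_n}\big(\log(n/v_n^j)\big)\Big)_{j\ge1}\toindis\big(\lfloor P_j+\eps\rfloor,\chi_j\big)_{j\ge1}.
\]
\end{theorem}

\begin{theorem}[Criteria for Gaussian labels]\label{thm:clt}
In the setting of Theorem~\ref{thm:ppp}, let $M_1,M_2,\ldots$ be i.i.d.\ standard normal and independent of $(P_j)$.
\begin{enumerate}
\item[(i)] Along any subsequence on which $\eps_n\to\eps$ and $d_n\sigma_{d_n}^2\to0$,
\[
\Big(\Zm_n(v_n^j)-d_n,\ \frac{\log v_n^j-\kappa_n}{s_n}\Big)_{j\ge1}\toindis\big(\lfloor P_j+\eps\rfloor,M_j\big)_{j\ge1}.
\]
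For every weight distribution, $d\sigma_d^2\to0$ along a set of integers of density one.
\item[(ii)] There is a deterministic sequence $(c_n)$ with $(\log v_n^1-c_n)/s_n\toindis M_1$ if and only if~\eqref{eq:R} holds.
\item[(iii)] We have $(\log v_n^1-\mu\log n)/s_n\toindis M_1$ if and only if $\psi(x)=o(1/x)$ as $x\downarrow0$. In that case~\eqref{eq:R} holds, $\kappa_n=\mu\log n+o(s_n)$, and $\beta_d=b+o(d^{-1/2})$.
\end{enumerate}
\end{theorem}

The last result concerns degrees that may be much smaller, or larger, than the typical maximum.

\begin{theorem}[Labels of vertices conditioned to have a high degree]\label{thm:cond}
Consider the WRG of Definition~\ref{def:wrg}. Fix $k\in\N$, and sample $u_1,\ldots,u_k$ from $[n]$ uniformly without replacement, independently of the graph. For $j\in[k]$, let $d^{(j)}=d^{(j)}(n)\to\infty$ be integers with $\limsup_n d^{(j)}/\log n<\theta/(\theta-1)$. Then, for all $x_1,\ldots,x_k\in(0,1]$,
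\[
\P\Big(\Zm_n(u_j)\ge d^{(j)},\ F_{d^{(j)}}\big(\log(n/u_j)\big)\le x_j,\ j\in[k]\Big)\sim\prod_{j=1}^kx_j\,p_{d^{(j)}} .
\]
If~\eqref{eq:R} holds, then conditionally on $\Zm_n(u_j)\ge d^{(j)}$ for all $j\in[k]$,
\[
\Big(\frac{\log u_j-\log n+d^{(j)}\beta_{d^{(j)}}}{b\sqrt{d^{(j)}}}\Big)_{j\in[k]}\toindis(M_j)_{j\in[k]}.
\]
\end{theorem}

\begin{remark}
(i) Since $L_d=o(d)$, Theorem~\ref{thm:lil}(i) contains~\eqref{eq:lod}. Our proofs do not use~\eqref{eq:lod}.

(ii) In~\cite[Theorem 2.11 and Section 7]{Lod}, the joint limit of degrees and labels is given for $m=1$ and three families of weights: those with an atom at one, beta distributions, and a gamma-type family with exponent $\tau=1$. The conditional central limit theorem is given there for $m=1$ in two cases. One is under Condition C2, with an extra condition on the weights near zero when the degrees are large~\cite[Theorem 2.7]{Lod}. The other is the gamma-type family with $\tau<2$~\cite[Theorem 7.6]{Lod}. All these weights satisfy~\eqref{eq:R}, and so does the gamma-type family with $\tau\ge2$; see Theorem~\ref{thm:clt}(iii) and Example~\ref{ex:gamma}. Example~\ref{ex:bad} shows that~\eqref{eq:R} can fail.
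\end{remark}

\textbf{Discussion, open problems and outline of the paper.}
The papers~\cite{AE,EL,ELO,Lod} compute factorial moments at a fixed time $n$. An integral test requires control of all times together, and we obtain this by coupling the whole graph process with a single Poisson process.

Two ingredients of the coupling are classical. The first is a continuous-time embedding in the manner of Athreya and Karlin~\cite{AK}; such embeddings are also used in~\cite{BB}. The second is that a Poisson process with exponential intensity keeps its form under independent displacements, while the past of each point is exponentially tilted. This is familiar from the work of Brown and Resnick~\cite{BR} and of Ruzmaikina and Aizenman~\cite{RA}. For $m=1$, essentially the same gamma mixture as $Y_d$ appears in~\cite[Proposition 5.1]{Lod}. The main new steps are the pathwise comparison in Proposition~\ref{prop:compare} and the Borel--Cantelli property in Proposition~\ref{prop:bc}.

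We do not treat the variant with random out-degree from~\cite{Lod}. Nor do we address the question raised there about the depths of high-degree vertices in weighted trees.

Section~\ref{sec:heur} explains the idea and collects standard tools. Section~\ref{sec:as} sets up the coupling and proves the almost sure results, and Section~\ref{sec:dist} proves the limits in distribution. Both rely on intermediate results that are proved in Section~\ref{sec:inter}. Section~\ref{sec:ex} contains examples, and the Appendix contains estimates on the law of $Y_d$.

\section{Heuristic ideas and preliminary results}\label{sec:heur}

\subsection{Heuristic ideas}
On the time scale $t=\log n$, vertices are born at rate $\e^t$, and a vertex of weight $W$ gains edges at rate about $A:=W/(\theta-1)$. Let $H_d$ be the time it needs to gain $d$ edges. A vertex that reaches degree $d$ at time $t$ was born at time $t-H_d$. Such vertices therefore appear at rate $\E[\e^{t-H_d}]=p_d\e^t$, and their age has the law of $H_d$ tilted by $\e^{-H_d}$, which is the law of $Y_d$. So the first vertex of degree $d$ appears near time $t_d$, and the logarithm of its label is close in law to $t_d-Y_d$.

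Afterwards this vertex needs, on average, a time of at least $\theta-1$ for each new edge. The maximum degree needs only a time of about $\log\theta<\theta-1$ for each step. The lead is thus lost quickly, and the leaders at different degrees behave like independent samples. This explains the series in Theorem~\ref{thm:test}. It also explains why $\lambda_n/s_n$ is about $\sqrt{2\log d_n}$, and not $\sqrt{2\log\log d_n}$ as it would be for a random walk.

\subsection{Preliminaries}
The essential infimum of $B$ is $b$. For small $\eps>0$,
\[
\P(B_d>b+2\eps)\le\Big(\frac{1-b-2\eps}{1-b-\eps}\Big)^d\frac1{\P(B\le b+\eps)}\longrightarrow0 .
\]
Hence $B_d\toinp b$ and $\beta_d\to b$. The density of $\nu_{d+1}$ with respect to $\nu_d$ is $(1-x)/(1-\beta_d)$, which is at most $1+o(1)$. It follows that
\begin{equation}\label{eq:basic}
\beta_d-\beta_{d+1}=\frac{\sigma_d^2}{1-\beta_d},\qquad t_{d+1}-t_d=-\log(1-\beta_d)\downarrow\log\theta,\qquad \|\nu_{d+1}-\nu_d\|_{\mathrm{TV}}\to0 .
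\end{equation}
In particular, $L_d$ is non-negative and non-decreasing, and its increments tend to zero. Moreover, $d_n\sim\log_\theta n$ and $t_{d_n}=\log n+O(1)$, and every large integer equals $d_n$ for some $n$.

We use three standard results.

\emph{Cram\'er's theorem}~\cite[Chapter VIII]{Pet} implies that, uniformly in $0\le x\le d^{1/7}$,
\begin{equation}\label{eq:cramer}
\P\big(\pm(G_d-d)>x\sqrt d\big)\sim1-\Phi(x).
\end{equation}
In particular, $\P(|G_d-d|>d^{2/3})=O(d^{-K})$ for every $K$.

\emph{The Mecke formula}~\cite[Chapter 4]{LP}. If $\Pi$ is a Poisson process with $\sigma$-finite diffuse intensity $\pi$ and $f\ge0$ is measurable, then
\[
\E\Big[\sum_{x_1,\ldots,x_k\in\Pi\text{ distinct}}f\big(x_1,\ldots,x_k,\Pi\setminus\{x_1,\ldots,x_k\}\big)\Big]=\int\E[f(x_1,\ldots,x_k,\Pi)]\,\dd\pi^{\otimes k}.
\]

\emph{The Kochen--Stone lemma}~\cite{KS}. If $\sum_d\P(\CE_d)=\infty$, then
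\[
\P(\CE_d\text{ i.o.})\ge\limsup_{N\to\infty}\frac{\big(\sum_{d\le N}\P(\CE_d)\big)^2}{\sum_{d,d'\le N}\P(\CE_d\cap\CE_{d'})}.
\]

\section{Almost sure location of the maximum degree vertices}\label{sec:as}

\subsection{Coupling with a Poisson process}
Put $a:=1/(\theta-1)$ and $A:=aW$, so that $A\le a$, $\E[A]=m$ and $B=1/(1+A)$. Given $A$, let $H_1<H_2<\cdots$ be the points of a Poisson process of rate $A$ on $(0,\infty)$. Write $\omega:=(A,H_1,H_2,\ldots)$, and let $\omega_i=(A_i,H_{i,1},H_{i,2},\ldots)$, $i\in\N$, be i.i.d.\ copies of $\omega$.

Vertex $i$ has weight $W_i:=A_i/a$, is born at a time $\tau_i$, and \emph{rings} at the times $\tau_i+H_{i,d}$, $d\ge1$. Here $\tau_1:=0$, and $\tau_{n+1}$ is the time of the $m$th ring after $\tau_n$ among the vertices in $[n]$. The $m$ edges of vertex $n+1$ go to the vertices that produced these $m$ rings.

Condition on the weights. By the strong Markov property, the $m$ waiting times between $\tau_n$ and $\tau_{n+1}$ are independent exponentials of rate $aS_n$, independent of the past. Independently of them, each ring comes from $i$ with probability $W_i/S_n$. We have therefore constructed the process of Definition~\ref{def:wrg}, and
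\begin{equation}\label{eq:embed}
\Zm_n(i)\ge d\iff\tau_i+H_{i,d}\le\tau_n,\qquad i,n,d\in\N.
\end{equation}

\begin{lemma}\label{lem:clock}
Let $\CA_i$ be the event that $|\tau_n-\tau_j-\log(n/j)|\le i^{-1/4}$ for all $n\ge j\ge i$. Then $\P(\CA_i^c)=O(i^{-K})$ for every $K>0$.
\end{lemma}

The proof is in Section~\ref{sec:inter}. By the Borel--Cantelli lemma, $\tau_n=\log n+\xi+O(n^{-1/4})$ almost surely, for a finite random variable $\xi$.

Let $U_1<U_2<\cdots$ be a unit rate Poisson process on $(0,\infty)$, independent of $(\omega_i)$. Almost surely $U_i=i+O(i^{2/3})$. Define
\[
R_{i,d}:=p_dU_i\e^{H_{i,d}},\qquad\rho_i:=\tau_i-\xi-\log U_i,\qquad n^*:=\e^{\tau_n-\xi}.
\]
Almost surely, $\rho_i=O(i^{-1/4})$ and $n^*\sim n$. In this notation~\eqref{eq:embed} reads
\begin{equation}\label{eq:key}
\Zm_n(i)\ge d\iff R_{i,d}\,\e^{\rho_i}\le n^*p_d .
\end{equation}

Since $\E[\e^{-H_d}\mid A]=(1-B)^d$, we can define a probability measure $Q_d$ by giving it the density $\e^{-H_d}/p_d$ with respect to the law of $\omega$. Under $Q_d$, the variable $B$ has law $\nu_d$. Given $B$, the increments of $(H_l)$ are independent exponentials: the first $d$ have rate $1+A=1/B$, and the later ones have rate $A$. In particular, $H_d$ has the law of $Y_d$ under $Q_d$.

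The points $(U_i,\omega_i)$ form a Poisson process $\Pi$. For $f\ge0$, the substitution $r=p_du\e^{H_d}$ gives
\begin{equation}\label{eq:tilt}
\int_0^\infty\E\big[f(p_du\e^{H_d},\omega)\big]\,\dd u=\int_0^\infty\E_{Q_d}\big[f(r,\omega)\big]\,\dd r .
\end{equation}
So, for each $d$, \emph{the points $(R_{i,d},\omega_i)$ form a Poisson process with intensity $\dd r\otimes Q_d$.} Let $R_d^*:=\min_iR_{i,d}$, and let $J_d$ be the index that attains this minimum. Then $R_d^*$ is a standard exponential variable, and $H_{J_d,d}$ has the law of $Y_d$. Finally, define the set of candidates
\[
\CC_d:=\{i\in\N:R_{i,d}\le3R_{d+1}^*\}.
\]

\subsection{Intermediate results}
The first proposition says that, eventually, every vertex of maximum degree is a candidate, and that every $J_d$ is at some time the only vertex of maximum degree. We call a triple $(n,i,d)$ \emph{matched} if
\begin{equation}\label{eq:matched}
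|\log n-t_d|\le3\log d\qquad\text{and}\qquad|\log i-(t_d-H_{i,d})|\le3\log d .
\end{equation}

\begin{proposition}\label{prop:compare}
Almost surely, $\Delta_n\to\infty$ and the following statements hold.
\begin{enumerate}
\item[(a)] For all large $d$, we have $R_d^*\le d$, and every $i$ with $R_{i,d}\le d^2$ satisfies $i>d^9$.
\item[(b)] For all large $n$ and all $i\in\CM_n$, we have $i\in\CC_{\Delta_n}$, and $(n,i,\Delta_n)$ is matched.
\item[(c)] For all large $d$, there is an $n$ such that $\CM_n=\{J_d\}$ and $(n,J_d,d)$ is matched.
\end{enumerate}
\end{proposition}

The second says that the ages of these vertices obey both halves of the Borel--Cantelli lemma.

\begin{proposition}\label{prop:bc}
Let $D_1,D_2,\ldots$ be Borel subsets of $\R$, and put $q_d:=\P(Y_d\in D_d)$.
\begin{enumerate}
\item[(a)] If $\sum_dq_d<\infty$, then almost surely $H_{i,d}\notin D_d$ for all large $d$ and all $i\in\CC_d$.
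\item[(b)] If $\sum_dq_d=\infty$, then almost surely $H_{J_d,d}\in D_d$ for infinitely many $d$.
\end{enumerate}
\end{proposition}

\subsection{Proofs of the almost sure results}

\begin{proof}[Proof of Theorem~\ref{thm:test} subject to Propositions~\ref{prop:compare} and~\ref{prop:bc}]
Put $y_d:=t_d-h(t_d)$, so that the series in the theorem is $\sum_d\P(Y_d<y_d)$. With $C:=3+3\,\mathrm{Lip}(h)$, every matched triple satisfies
\[
\big|\log i-h(\log n)-(y_d-H_{i,d})\big|\le C\log d .
\]
By Lemma~\ref{lem:shift}(i), replacing $y_d$ by $y_d\pm C\log d$ does not affect the convergence of the series.

Suppose that the series converges. By Proposition~\ref{prop:bc}(a), almost surely $H_{i,d}\ge y_d+C\log d$ for all large $d$ and all $i\in\CC_d$. By Proposition~\ref{prop:compare}(b), $\log i\le h(\log n)$ for all large $n$ and all $i\in\CM_n$.

Suppose that it diverges. By Proposition~\ref{prop:bc}(b), almost surely $H_{J_d,d}<y_d-C\log d$ for infinitely many $d$. For each large such $d$, Proposition~\ref{prop:compare}(c) provides an $n$ with $I_n=J_d$ and $\log I_n>h(\log n)$. These $n$ tend to infinity by~\eqref{eq:matched}.

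For the second assertion, use the half-lines $(y_d\mp C\log d,\infty)$ in place of $(-\infty,y_d\pm C\log d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lil} subject to Propositions~\ref{prop:compare} and~\ref{prop:bc}]
Define
\[
\phi_d:=b\sqrt{2d\log d},\qquad N_d:=b(d-G_d)/\phi_d,\qquad V_d:=(1-\mu)t_d-Y_d .
\]
For matched triples, \eqref{eq:basic} gives $|d-d_n|=O(\log d)$. Hence
\begin{equation}\label{eq:transfer}
\lambda_n\sim\phi_d,\qquad L_{d_n}=L_d+O(\log d),\qquad\log i-\mu\log n=(1-\mu)t_d-H_{i,d}+O(\log d).
\end{equation}
Under~\eqref{eq:R} we have $\beta_d-\beta_{d+1}=o(1/d)$, so that also
\begin{equation}\label{eq:transfer2}
\log i-\kappa_n=d\beta_d-H_{i,d}+O(\log d).
\end{equation}
By~\eqref{eq:cramer}, for every $\eps>0$ and $x\in[-1,1]$,
\begin{equation}\label{eq:N}
\sum_d\P(|N_d|>1+\eps)<\infty,\qquad d\,\P(|N_d-x|<\eps)\to\infty .
\end{equation}

(i) Lemma~\ref{lem:sandwich} and~\eqref{eq:N} show that, for every $\eps>0$,
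\begin{equation}\label{eq:V}
\sum_d\P\big(|V_d|>L_d+(1+\eps)\phi_d\big)<\infty,\qquad d\,\P\big(V_d>c_\theta L_d+(1-\eps)\phi_d\big)\to\infty .
\end{equation}
The first statement, with Propositions~\ref{prop:bc}(a) and~\ref{prop:compare}(b) and with~\eqref{eq:transfer}, gives the upper bound. The second, for $\eps=1/2$, with Propositions~\ref{prop:bc}(b) and~\ref{prop:compare}(c), gives the lower bound.

(ii), sufficiency, and (iii). Suppose that a deterministic sequence $(z_d)$ satisfies
\begin{equation}\label{eq:z}
\sum_d\P\big(|(z_d-Y_d)/\phi_d-N_d|>\eps\big)<\infty\qquad\text{for all }\eps>0 .
\end{equation}
Apply Proposition~\ref{prop:bc} and~\eqref{eq:N} for all rational $x$ and $\eps$. Almost surely, all limit points of $(z_d-H_{i,d})/\phi_d$ with $i\in\CC_d$ lie in $[-1,1]$, and every point of $[-1,1]$ is a limit point of $(z_d-H_{J_d,d})/\phi_d$. By Proposition~\ref{prop:compare}, \eqref{eq:transfer} and~\eqref{eq:transfer2}, it thus suffices to check~\eqref{eq:z} for $z_d=(1-\mu)t_d$ in case (ii), and for $z_d=d\beta_d$ in case (iii).

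In case (ii), Lemma~\ref{lem:tail} gives $L_d=o(\phi_d)$, and~\eqref{eq:z} follows from Lemma~\ref{lem:sandwich}. In case (iii),
\[
\frac{d\beta_d-Y_d}{\phi_d}-N_d=\Big(\frac{\beta_d}b-1\Big)N_d-\frac{(B_d-\beta_d)G_d}{\phi_d},
\]
and~\eqref{eq:z} follows from $\beta_d\to b$, \eqref{eq:N} and Lemma~\ref{lem:R}(i).

(ii), necessity. Suppose that the condition on $\psi$ fails. By Lemma~\ref{lem:tail}, there is an $\eta>0$ such that $L_l\ge2\eta\phi_l$ for infinitely many $l$. As $L$ is non-decreasing, the set $T:=\{d:L_d\ge\eta\phi_d\}$ contains $\{l,\ldots,2l\}$ for all large such $l$. Hence $\sum_{d\in T}1/d=\infty$. We use the second part of~\eqref{eq:V} with $\eps=c_\theta\eta/2$, and apply Proposition~\ref{prop:bc}(b) with $D_d$ empty for $d\notin T$. By Proposition~\ref{prop:compare}(c), almost surely $\limsup_n(\log I_n-\mu\log n)/\lambda_n\ge1+c_\theta\eta/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:third}]
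Taking $x=d^{-1/(1+\tau)}$ in~\eqref{eq:Lpsi} gives $L_d=O(d^{\tau/(1+\tau)})$, where the exponent is less than $1/2$. Apply Theorem~\ref{thm:test} to a Lipschitz function that, for large $t$, equals
\[
h(t)=\mu t\pm b\sqrt{t(2\log t+\alpha\log\log t)/\log\theta}.
\]
By Lemma~\ref{lem:sandwich}, up to an error $2d^{-2}$, the $d$th term of the series lies between two probabilities of the form $\P(\pm(d-G_d)>x_d\sqrt d)$, with $x_d>0$ and $x_d^2=2\log d+\alpha\log\log d+O(1)$. By~\eqref{eq:cramer}, it is of exact order $d^{-1}(\log d)^{-(1+\alpha)/2}$. This is summable precisely when $\alpha>1$.
\end{proof}

\section{Joint behaviour of the degrees and labels of high-degree vertices}\label{sec:dist}

\begin{proof}[Proof of Theorem~\ref{thm:ppp} subject to Proposition~\ref{prop:compare}]
Fix $k\in\Z$ and put $d:=d_n+k$. Along the subsequence, $np_d\to\theta^{\eps-k}$. Define
\[
T_i:=\log(np_d/R_{i,d}),\qquad\mathcal S:=\{i:T_i\ge0\}.
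\]
By~\eqref{eq:tilt}, $|\mathcal S|$ is Poisson with mean $np_d$. Given $|\mathcal S|$, the pairs $(T_i,\omega_i)$, $i\in\mathcal S$, listed in random order, are i.i.d.\ with law $\mathrm{Exp}(1)\otimes Q_d$. Under $Q_d$, the variable $F_d(H_d)$ is uniform and $A\toinp a$. Moreover, $(A(H_{d+l}-H_d))_{l\ge1}$ is a unit rate Poisson process independent of $(A,H_d)$. Consequently, for each listed point,
\begin{equation}\label{eq:triple}
\big(F_d(H_{i,d}),\,T_i,\,(H_{i,d+l}-H_{i,d})_{l\ge1}\big)\toindis\big(\chi,\,T,\,(H_l')_{l\ge1}\big).
\end{equation}
The three limits are independent: $\chi$ is uniform, $T$ is standard exponential, and $(H'_l)$ is a Poisson process of rate $a$.

We now return to the graph. Since $\sup_i|\rho_i|<\infty$, \eqref{eq:key} shows that for large $n$ every vertex of degree at least $d$ has $R_{i,d}\le d^2$. So does every $i\in\mathcal S$. By Proposition~\ref{prop:compare}(a), all $i$ with $R_{i,d}\le d^2$ exceed $d^9$. Thus, almost surely and uniformly over such $i$ and over $l\ge0$,
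\[
\Zm_n(i)\ge d+l\iff H_{i,d+l}-H_{i,d}\le T_i+o(1),\qquad\log(n/i)=H_{i,d}+T_i+o(1).
\]
The probability that some $i$ has $|T_i|\le\delta$ is $O(\delta)$, uniformly in $n$. So, with probability tending to one, $\mathcal S$ is the set of vertices of degree at least $d$. By Lemma~\ref{lem:shift}(ii), $F_{d_n}(\log(n/i))-F_d(H_{i,d})\toinp0$ for the listed points. In~\eqref{eq:triple}, almost surely $T\ne H_l'$ for all $l$, and $\P(H'_l\le T)=(a/(1+a))^l=\theta^{-l}$.

Hence the pairs $\big(\Zm_n(i)-d_n,F_{d_n}(\log(n/i))\big)$ with first coordinate at least $k$, listed in random order, converge in distribution to a Poisson$(\theta^{\eps-k})$ number of i.i.d.\ copies of $(k+N,\chi)$. Here $N$ is independent of $\chi$, and $\P(N\ge l)=\theta^{-l}$ for $l\ge0$. This is also the law of the pairs $(\lfloor P_j+\eps\rfloor,\chi_j)$ with first coordinate at least $k$, listed in random order. Sorting by the first coordinate, with random tie-breaking, preserves the convergence and leaves the marks i.i.d. Finally, the limiting number of pairs tends to infinity in probability as $k\to-\infty$, which gives the theorem.
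\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Since $B_d\toinp b$, the last term in
\begin{equation}\label{eq:decomp}
Y_d=dB_d+b(G_d-d)+(B_d-b)(G_d-d)
\end{equation}
is $o(\sqrt d)$ in probability. If $d\sigma_d^2\to0$ along a sequence, then so is $d(B_d-\beta_d)$. Along that sequence,
\begin{equation}\label{eq:gauss}
\sup_{x\in\R}\big|F_d(d\beta_d+xb\sqrt d)-\Phi(x)\big|\to0 .
\end{equation}
With Theorem~\ref{thm:ppp}, this gives the convergence in (i). By~\eqref{eq:basic}, $\sum_d\sigma_d^2\le1$. Kronecker's lemma gives $N^{-1}\sum_{d\le N}d\sigma_d^2\to0$, so $d\sigma_d^2\to0$ along a set of density one.

Every subsequence has a further subsequence on which $\eps_n$ converges. So $F_{d_n}(\log(n/v_n^1))\toindis\chi_1$ along the full sequence. As $F_d$ is continuous and strictly increasing on $[0,\infty)$,
\begin{equation}\label{eq:kolm}
\sup_{y\in\R}\big|\P\big(\log(n/v_n^1)\le y\big)-F_{d_n}(y)\big|\to0 .
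\end{equation}

(ii) Under~\eqref{eq:R}, we may take $c_n=\kappa_n$, by~\eqref{eq:gauss} and~\eqref{eq:kolm}. Conversely, suppose that $(c_n)$ exists. Every large $d$ equals some $d_n$, so~\eqref{eq:kolm} provides constants $z_d$ with $(z_d-Y_d)/(b\sqrt d)\toindis M_1$. The first two terms in~\eqref{eq:decomp} are independent, and $(d-G_d)/\sqrt d\toindis M_1$. Dividing characteristic functions gives $(z_d-dB_d)/\sqrt d\toinp0$. Now~\eqref{eq:R} follows from Lemma~\ref{lem:R}(ii).

(iii) By~\eqref{eq:kolm}, the convergence is equivalent to $((1-\mu)t_d-Y_d)/(b\sqrt d)\toindis M_1$. By Lemma~\ref{lem:sandwich}, with probability tending to one, this variable minus $(d-G_d)/\sqrt d$ lies between $c_\theta L_d/(b\sqrt d)-o(1)$ and $L_d/(b\sqrt d)$. The convergence therefore holds if $L_d=o(\sqrt d)$. Otherwise, the probability that the variable is negative has lower limit less than $1/2$, and the convergence fails. By Lemma~\ref{lem:tail}, $L_d=o(\sqrt d)$ is equivalent to $\psi(x)=o(1/x)$.

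In that case~\eqref{eq:R} holds by (ii). Both $d\beta_d$ and $(1-\mu)t_d=bd+o(\sqrt d)$ are then valid centrings for $Y_d$, so they differ by $o(\sqrt d)$. This gives the last two claims.
\end{proof}

Theorem~\ref{thm:cond} concerns rare events, so almost sure estimates do not suffice to discard the earliest vertices. We use the following lemma, which is proved in Section~\ref{sec:inter}.

\begin{lemma}\label{lem:early}
Let $\eps,K>0$. For all sufficiently small $\eta>0$, we have $\P(\Delta_{\lceil n^\eta\rceil}>\eps\log n)=O(n^{-K})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cond} subject to Lemmas~\ref{lem:clock} and~\ref{lem:early}]
The second assertion follows from the first and~\eqref{eq:gauss}. For the first, fix $c<1/b$ such that $d^{(j)}\le c\log n$ for all $j$ and all large $n$. As $c/\theta<a$, there is a $z\in(1,\theta)$ with
\[
\gamma:=a(\theta-z)-c\log(\theta/z)>0 .
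\]
Choose $K$ with $n^{-K}=o(\prod_jp_{d^{(j)}})$, and put $\eps:=\gamma/3$. Take $\eta<\min\{\gamma/3,1-bc\}$ as in Lemma~\ref{lem:early}, and set $i_0:=\lceil n^\eta\rceil$ and $\delta:=i_0^{-1/4}$. The event $\CA:=\CA_{i_0}\cap\{\Delta_{i_0}\le\eps\log n\}$ has probability $1-O(n^{-K})$.

Fix $j$, and write $d=d^{(j)}$, $x=x_j$ and $y:=F_d^{-1}(x)\in(0,\infty]$. For $i_0\le i\le n$, let
\[
E_{i,j}^\pm:=\{H_{i,d}\le\log(n/i)\pm\delta,\ \log(n/i)\le y\}.
\]
For $i<i_0$, let $E^-_{i,j}$ be empty, and let $E_{i,j}^+$ be the event that $i$ rings at least $d-\eps\log n$ times in $(\tau_{i_0},\tau_{i_0}+\log n]$. By~\eqref{eq:embed}, on $\CA$,
\[
E_{i,j}^-\subseteq\{\Zm_n(i)\ge d,\ \log(n/i)\le y\}\subseteq E_{i,j}^+ .
\]
The stopping time $\tau_{i_0}$ depends only on $\omega_1,\ldots,\omega_{i_0-1}$. Given the weights, events $E^\pm_{i,j}$ with distinct $i$ are therefore independent, and the conditional probability of each depends only on $W_i$. So they are also independent unconditionally. It now suffices to show that
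\begin{equation}\label{eq:onepoint}
\sum_{i=1}^n\P(E_{i,j}^\pm)\sim xnp_d,\qquad\max_{i\le n}\P(E_{i,j}^\pm)=o(np_d).
\end{equation}
Indeed, we can then sum $\prod_j\P(E^\pm_{i_j,j})$ over distinct $i_1,\ldots,i_k$, and the second estimate shows that tuples with a repeated index are negligible.

For the vertices $i<i_0$, we apply Markov's inequality to $z$ raised to the number of rings. Using $a(z-1)=1-a(\theta-z)$ and $\theta^{-d}=p_d\e^{L_d}=p_dn^{o(1)}$, we get
\[
\sum_{i<i_0}\P(E^+_{i,j})\le i_0\,z^{-d+\eps\log n}\,n^{a(z-1)}\le i_0\,n^{1-\gamma+\eps}\theta^{-d}=o(np_d).
\]
For $i\ge i_0$, Markov's inequality for $\e^{-H_d}$ gives $\P(E^\pm_{i,j})\le\e^\delta np_d/i_0$. This proves the second part of~\eqref{eq:onepoint}.

The sum over $i\ge i_0$ is the expected number of integers $i\in[i_0,n]$ with $n\e^{-y}\le i\le n\e^{\pm\delta-H_d}$. Suppose that $x<1$. Since $Y_d/d\toinp b$, we have $y\sim bd$, so $n\e^{-y}\ge i_0$ for large $n$. The number of such integers is then
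\[
n\e^{-H_d}\big((1-\e^{H_d-y})^++o(1)\big),
\]
uniformly in the value of $H_d$. Its expectation is $np_d\big(\E[(1-\e^{Y_d-y})^+]+o(1)\big)$, which equals $np_d(x+o(1))$ by Lemma~\ref{lem:shift}(ii). For $x=1$, the lower bound follows by monotonicity in $x$. The upper bound holds because the number of integers is at most $n\e^{\delta-H_d}$.
\end{proof}

\section{Proofs of the intermediate results}\label{sec:inter}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
By construction, $\tau_{l+1}-\tau_l=g_l/(aS_l)$, where the $g_l$ are i.i.d.\ $\mathrm{Gamma}(m,1)$ variables. By Chernoff bounds, outside an event of probability $O(i^{-K})$ we have, for all $l\ge i-1$,
\[
|aS_l-ml|\le l^{2/3},\qquad g_l\le l^{1/20},\qquad|g_1+\cdots+g_l-ml|\le l^{2/3}.
\]
When these bounds hold,
\[
\tau_{l+1}-\tau_l-\log\frac{l+1}l=\frac{g_l-m}{ml}+O\big(l^{1/20-4/3}\big),
\]
with a deterministic constant. Sum over $j\le l<n$. The first terms contribute $O(i^{-1/3})$, by summation by parts, and the error terms contribute $O(i^{-17/60})$. The total is at most $i^{-1/4}$ for large $i$.
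\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:early}]
Put $j_0:=\lceil\eps\log n/(2m)\rceil$. The graph $\mathcal G_{j_0}$ has at most $\frac\eps2\log n$ edges. We have $\P(S_j\le\delta j)\le(\e\,\E[\e^{-W/\delta}])^j$, and the base tends to zero as $\delta\downarrow0$, because $W>0$. We can thus fix $\delta>0$ such that, outside an event of probability $O(n^{-K})$, we have $S_j>\delta j$ for all $j\ge j_0$.

Condition on such weights. The number of edges that a given vertex receives from the vertices $j_0+1,\ldots,\lceil n^\eta\rceil$ is a sum of independent Bernoulli variables, with mean at most $(m\eta/\delta)\log n$. It exceeds $\frac\eps2\log n$ with probability at most $(2\e m\eta/(\delta\eps))^{(\eps/2)\log n}$. For small $\eta$ this is at most $n^{-K-1}$, and a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Since $\tau_n\to\infty$, \eqref{eq:embed} gives $\Delta_n\to\infty$. For each $d$, the $R_{i,d}$ form a unit rate Poisson process. Its smallest point is exponential, and the ratio of its two smallest points is uniform. By the Borel--Cantelli lemma, almost surely for all large $d$,
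\begin{equation}\label{eq:gap}
d^{-2}\le R_d^*\le d,\qquad R_{i,d}\ge\exp(d^{-2})R_d^*\quad\text{for all }i\ne J_d .
\end{equation}

(a) Fix $c\in(\log\theta,\theta-1)$. For large $d$, the inequality $R_{i,d}\le d^2$ implies
\[
H_{i,d}\le t_d+2\log d-\log U_1\le cd .
\]
As $A\le a$, the variable $H_d$ stochastically dominates $(\theta-1)G_d$. Hence $\sum_dd^9\,\P(H_d\le cd)<\infty$. So, almost surely for large $d$, no $i\le d^9$ has $H_{i,d}\le cd$.

(b) Let $d=\Delta_n$ and $i\in\CM_n$. Then $\Zm_n(i)\ge d$ and $\Zm_n(J_{d+1})<d+1$. By~\eqref{eq:key},
\[
R_{i,d}\,\e^{\rho_i}\le n^*p_d<\frac{p_d}{p_{d+1}}R_{d+1}^*\exp(\rho_{J_{d+1}}).
\]
Since $\sup_j|\rho_j|<\infty$, this and~\eqref{eq:gap} give $R_{i,d}\le d^2$ for large $n$. By (a), both $i$ and $J_{d+1}$ exceed $d^9$, so $\rho_i$ and $\rho_{J_{d+1}}$ are $o(1)$. As $p_d/p_{d+1}\to\theta<3$, we conclude that $i\in\CC_d$, and that $R_{i,d}$ and $np_d$ both lie in $[d^{-2}/2,4d]$. Now~\eqref{eq:matched} follows from $U_i\sim i$ and the identity
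\begin{equation}\label{eq:logU}
\log U_i=t_d-H_{i,d}+\log R_{i,d}.
\end{equation}

(c) Let $n$ be the least integer with $\Zm_n(J_d)\ge d$. By~\eqref{eq:key},
\[
\e^{\tau_{n-1}-\tau_n}\,n^*p_d<R_d^*\exp(\rho_{J_d})\le n^*p_d .
\]
By (a), $n>J_d>d^9$. Hence $\tau_n-\tau_{n-1}$ and $\rho_{J_d}$ are $O(d^{-9/4})$, and $n^*p_d=R_d^*\exp(O(d^{-9/4}))$. With~\eqref{eq:gap} and~\eqref{eq:logU}, this shows that $(n,J_d,d)$ is matched.

Now let $i$ be any vertex with $\Zm_n(i)\ge d$. As in (b), \eqref{eq:key} first gives $R_{i,d}\le d^2$, so that $i>d^9$. It then gives $R_{i,d}\le R_d^*\exp(O(d^{-9/4}))$. For large $d$, \eqref{eq:gap} forces $i=J_d$. Hence $\CM_n=\{J_d\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bc}]
(a) Removing a point from $\Pi$ can only increase $R_{d+1}^*$. The Mecke formula and~\eqref{eq:tilt} therefore give
\[
\E\big[|\{i\in\CC_d:H_{i,d}\in D_d\}|\big]\le q_d\int_0^\infty\P(3R_{d+1}^*\ge r)\,\dd r=3q_d ,
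\]
and the Borel--Cantelli lemma applies.

(b) Let $\CE_d:=\{H_{J_d,d}\in D_d\}$, so that $\P(\CE_d)=q_d$. Let $d<d'$. We use the bound
\[
\P(R_d^*>r,\ R_{d'}^*>r')\le\e^{-\max\{r,r'\}}.
\]
First consider the case $J_d\ne J_{d'}$. Apply the Mecke formula to the ordered pair of points indexed by $J_d$ and $J_{d'}$, keeping only their comparisons with the remaining points. Use~\eqref{eq:tilt} with $d$ for the first point and with $d'$ for the second. This gives
\begin{equation}\label{eq:offdiag}
\P(\CE_d\cap\CE_{d'},\,J_d\ne J_{d'})\le q_dq_{d'}\int_0^\infty\!\!\int_0^\infty\e^{-\max\{r,r'\}}\,\dd r\,\dd r'=2q_dq_{d'} .
\end{equation}

Next consider the case $J_d=J_{d'}$. A point with mark $\omega$ and value $r$ at level $d$ has value $r\Lambda$ at level $d'$, where $\Lambda:=(p_{d'}/p_d)\e^{H_{d'}-H_d}$. By the Mecke formula and the inequality $\max\{1,\Lambda\}\ge\Lambda^{1/2}$,
\[
\P(\CE_d,\,J_d=J_{d'})\le\E_{Q_d}\Big[\mathbf 1_{\{H_d\in D_d\}}\int_0^\infty\e^{-r\max\{1,\Lambda\}}\,\dd r\Big]\le\E_{Q_d}\big[\mathbf 1_{\{H_d\in D_d\}}\Lambda^{-1/2}\big].
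\]
Under $Q_d$ and given $(A,H_d)$, the difference $H_{d'}-H_d$ is a sum of $d'-d$ independent exponentials of rate $A\le a$. Hence
\[
\E_{Q_d}\big[\Lambda^{-1/2}\mid A,H_d\big]\le\Big(\frac{p_d}{p_{d'}}\Big)^{1/2}\Big(\frac2{1+\theta}\Big)^{d'-d}.
\]
We have $p_l/p_{l+1}\to\theta$ and $2\sqrt\theta<1+\theta$. So there are constants $C<\infty$ and $\gamma\in(0,1)$ with
\begin{equation}\label{eq:diag}
\P(\CE_d,\,J_d=J_{d'})\le C\gamma^{d'-d}q_d\qquad\text{for all }d<d'.
\end{equation}
By~\eqref{eq:offdiag} and~\eqref{eq:diag},
\[
\sum_{d,d'\le N}\P(\CE_d\cap\CE_{d'})\le2\Big(\sum_{d\le N}q_d\Big)^2+O\Big(\sum_{d\le N}q_d\Big).
\]
The Kochen--Stone lemma yields $\P(\CE_d\text{ i.o.})\ge1/2$.

Finally, $J_d\to\infty$ almost surely, by Proposition~\ref{prop:compare}(a). For any fixed $K$, deleting the points of $\Pi$ with $U_i\le K$ thus changes the minimising point for only finitely many $d$. Up to a null set, the event $\{\CE_d\text{ i.o.}\}$ is therefore determined by the points with $U_i>K$. The restrictions of $\Pi$ to the strips $\{K<u\le K+1\}$, $K=0,1,\ldots$, are independent. By Kolmogorov's zero--one law, the probability of the event is one.
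\end{proof}

\section{Examples of regular and irregular vertex-weights}\label{sec:ex}

By Theorem~\ref{thm:clt}(iii), condition~\eqref{eq:R} holds whenever $\psi(x)=o(1/x)$. It also holds for much thinner tails, provided that they are smooth. We write $W^{(d)}$ for the tilted weight, defined by $B_d=(\theta-1)/(\theta-1+W^{(d)})$.

\begin{proposition}\label{prop:smooth}
Suppose that the law of $W$ has a density $\e^{-g}$ on some interval $(w_0,1]$, where $g$ is twice continuously differentiable on $(w_0,1)$. If $g'(w)\to\infty$ and $g''(w)/g'(w)\to\infty$ as $w\uparrow1$, then~\eqref{eq:R} holds.
\end{proposition}

\begin{proof}
Increase $w_0$ so that $g',g''>0$ on $(w_0,1)$. The function $u(w):=\log(w/(\theta-1+w))$ is concave, with $u'\ge b$. On $(w_0,1)$, the density of $W^{(d)}$ is proportional to $\e^{-\ell}$, where $\ell(w):=g(w)-d\,u(w)$ is convex. For large $d$, the function $\ell$ has a minimiser $w_d$, with $w_d\to1$ and $g'(w_d)=d\,u'(w_d)\ge bd$.

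Fix $\eps,M>0$, and put $\delta:=\eps/\sqrt d$. For large $d$ we have $(\log g')'\ge M$ on $[w_d-\delta,1)$. So, for $w\in(w_0,1)$ with $|w-w_d|\ge\delta$,
\[
|\ell'(w)|\ge|g'(w)-g'(w_d)|\ge bd(1-\e^{-M\delta})\ge bdM\delta/2 .
\]
If $|w-w_d|>2\delta$, then moving $w$ a distance $\delta$ towards $w_d$ multiplies the density by at least $\e^{bM\eps^2/2}$. Hence
\[
\P\big(|W^{(d)}-w_d|>2\eps/\sqrt d\big)\le2\e^{-bM\eps^2/2}+\P(W^{(d)}\le w_0).
\]
The last term tends to zero, and $M$ is arbitrary. Thus $\sqrt d(W^{(d)}-w_d)\toinp0$. As $B$ is a Lipschitz function of $W$, Lemma~\ref{lem:R}(ii) applies.
\end{proof}

\begin{example}[Gamma-type weights]\label{ex:gamma}
The (Gamma) case of~\cite{Lod} consists of the distributions with
\[
\P(W\ge w)=(1-w)^{-\alpha}\exp\Big(-\Big(\frac{w}{c_1(1-w)}\Big)^\tau\Big),\qquad w\in[0,1),
\]
where $c_1>0$, $\tau\ge1$, and $\alpha$ is such that the right-hand side is non-increasing. Here
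\[
g'(w)\sim\tau c_1^{-\tau}(1-w)^{-\tau-1},\qquad g''(w)/g'(w)\sim(\tau+1)/(1-w).
\]
So~\eqref{eq:R} holds, and both the central limit theorem and the law of the iterated logarithm hold around $\kappa_n$, for every $\tau\ge1$. On the other hand, $\psi(x)\sim(c_1x)^{-\tau}$. Around $\mu\log n$, the convergence in Theorem~\ref{thm:clt}(iii) therefore always fails, while the law of the iterated logarithm holds exactly when $\tau=1$.
\end{example}

\begin{remark}
By Lemma~\ref{lem:sandwich}, the displacement from $\mu\log n$ in this example is towards larger labels. For $\tau=1$, \cite[Theorem 7.8]{Lod} states a Gaussian limit with negative mean $-K_{\theta,c_1,1}$, in the notation used there. The second-order term $-C_{\theta,c_1}\sqrt{\log_\theta n}$ of the maximum degree appears to have been left out of that mean. Inserting it into~\cite[Theorem 7.6]{Lod} gives the mean $C_{\theta,c_1}-K_{\theta,c_1,1}$, which is positive.
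\end{remark}

\begin{example}[Failure of the central limit theorem]\label{ex:bad}
Let $\P(W=1-2^{-k})$ be proportional to $\exp(-8^k)$, $k\in\N$. Let $d=d(k)$ be the least integer with $\P(W^{(d)}\ge1-2^{-k})\ge1/2$. This probability is $O(\exp(t_d-8^k))$, and $t_d=O(d)$. So $d(k)\ge c8^k$ for some $c>0$ and all large $k$. By the minimality of $d(k)$ and the last part of~\eqref{eq:basic}, the probability tends to $1/2$ as $k\to\infty$. The support of $W$ has a gap of length $2^{-k}$ below $1-2^{-k}$. Hence $\sigma^2_{d(k)}\ge c'4^{-k}$ for some $c'>0$, and $d(k)\sigma_{d(k)}^2\to\infty$. By Theorem~\ref{thm:clt}(ii), there is no deterministic centring $(c_n)$ for which $(\log v_n^1-c_n)/s_n$ is asymptotically standard normal.
\end{example}

\appendix
\section{}

The lemmas below concern only the laws of $B_d$ and $Y_d$, and do not involve the graph.

\begin{lemma}\label{lem:shift}
\textup{(i)} For all large $d$, all $|u|\le d^{1/4}$ and all Borel sets $D$,
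\[
\P(Y_d+u\in D)\le2\P(Y_d\in D)+d^{-2}.
\]
\textup{(ii)} For fixed $k\in\Z$ and $C>0$, we have $F_{d+k}(y+u)-F_d(y)\to0$, uniformly in $y\in\R$ and $|u|\le C$.
\end{lemma}

\begin{proof}
Let $f_d$ be the density of $G_d$. On $|s-d|\le2d^{2/3}$ we have $(\log f_d)'(s)=(d-1)/s-1=O(d^{-1/3})$. So, for large $d$, we have $f_d(s)\le2f_d(s+u/x)$ whenever $|s-d|\le d^{2/3}$ and $x\ge b$. Given $B_d=x$, we have $Y_d+u=x(G_d+u/x)$. Since $\P(|G_d-d|>d^{2/3})\le d^{-2}$, part (i) follows.

The density of $Y_d$ is at most $b^{-1}\sup f_d=O(d^{-1/2})$, which deals with the shift by $u$ in (ii). Moreover, $f_{d+1}(s)/f_d(s)=s/d$ and $\E|G_d/d-1|\to0$. With~\eqref{eq:basic}, this shows that the total variation distance between $Y_d$ and $Y_{d+1}$ tends to zero.
\end{proof}

\begin{lemma}\label{lem:sandwich}
For all large $d$, with probability at least $1-2d^{-2}$,
\[
c_\theta L_d-4\log d\le(1-\mu)t_d-Y_d-b(d-G_d)\le L_d .
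\]
\end{lemma}

\begin{proof}
Since $(1-\mu)\log\theta=b$, the middle expression equals $(1-\mu)L_d-(B_d-b)G_d$. The upper bound follows from $B_d\ge b$. Next, $1-x\le\theta^{-1}\e^{-\theta(x-b)}$, so that $\P(B_d-b>y)\le\e^{L_d-\theta dy}$. With probability at least $1-2d^{-2}$ we thus have both $\theta d(B_d-b)\le L_d+2\log d$ and $G_d\le d+d^{2/3}$. For large $d$ these imply
\[
(B_d-b)G_d\le(1/\theta+c_\theta)L_d+4\log d .
\]
As $1-\mu-1/\theta=2c_\theta$, this is the lower bound.
\end{proof}

\begin{lemma}\label{lem:tail}
For $x\in(0,1/2]$,
\begin{equation}\label{eq:Lpsi}
\min\{\psi(x),bdx/2\}-\log2\le L_d\le dx+\psi(x).
\end{equation}
For $r\in\{0,1\}$, we have $L_d=o(\sqrt{d(\log d)^r})$ if and only if $\psi(x)=o(x^{-1}(\log(1/x))^r)$ as $x\downarrow0$.
\end{lemma}

\begin{proof}
We have $\e^{-L_d}=\E[(1+b(1-W)/W)^{-d}]$ and $b\le1/2$. The integrand lies in $[\e^{-dx},1]$ when $W\ge1-x$, and is at most $\e^{-bdx/2}$ otherwise. This gives~\eqref{eq:Lpsi}.

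Put $w_d:=\sqrt{d(\log d)^r}$ and $x_d:=\eps w_d/d$, so that $x_d^{-1}(\log(1/x_d))^r\sim2^{-r}w_d/\eps$. If the condition on $\psi$ holds, the upper bound in~\eqref{eq:Lpsi} gives $L_d\le(\eps+o(1))w_d$ for every $\eps>0$. Conversely, if $L_d=o(w_d)$, then the lower bound with $\eps=1$ gives $\psi(x_d)=o(w_d)$. Since $\psi$ is monotone and $x_{d+1}/x_d\to1$, the condition on $\psi$ follows.
\end{proof}

\begin{lemma}\label{lem:R}
\textup{(i)} Under~\eqref{eq:R}, we have $\sum_d\P\big(|B_d-\beta_d|>\eps\sqrt{(\log d)/d}\big)<\infty$ for every $\eps>0$.

\textup{(ii)} If $\sqrt d(B_d-x_d)\toinp0$ for some constants $x_d$, then~\eqref{eq:R} holds.
\end{lemma}

\begin{proof}
Let $X_d:=-\log(1-B_d)$. The map $x\mapsto1-\e^{-x}$, which recovers $B_d$ from $X_d$, is $1$-Lipschitz on $[0,\infty)$.

(i) Put $y_d:=-\log(1-\beta_d)=t_{d+1}-t_d$. By~\eqref{eq:basic} and~\eqref{eq:R}, $y_d-y_{d+1}=o(1/d)$. For $k:=\lceil3\eps^{-1}\sqrt{d\log d}\,\rceil$,
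\[
\E\big[\e^{\mp k(X_d-y_d)}\big]=\exp(t_d-t_{d\pm k}\pm ky_d)=\exp\big(o(k^2/d)\big)=d^{o(1)}.
\]
Markov's inequality gives $\P\big(|X_d-y_d|>\eps\sqrt{(\log d)/d}\big)\le d^{-3+o(1)}$, and $|B_d-\beta_d|\le|X_d-y_d|$.

(ii) Since $x_d\to b$, there are constants $z_d$ with $\sqrt d(X_d-z_d)\toinp0$. Let $\pi_d$ be the law of $X_d$. Then $\pi_{d+k}$ has a density proportional to $\e^{-kx}$ with respect to $\pi_d$. Let $D$ and $D'$ be the closed intervals with centre $z_d$ and radii $d^{-1/2}$ and $2d^{-1/2}$. All the estimates that follow are uniform over integers $|k|\le\sqrt d$.

The function $\e^{-kx}$ varies by a factor of at most $\e^4$ on $D'$, so
\[
\pi_{d+k}(D'\setminus D)\le\e^4\,\frac{\pi_d(D'\setminus D)}{\pi_d(D)}=o(1).
\]
By hypothesis, $\pi_{d+k}$ gives mass $1-o(1)$ to some interval of length $d^{-1/2}$. This interval is either disjoint from $D$ or contained in $D'$. Hence $\pi_{d+k}(D)$ is within $o(1)$ of either $0$ or $1$. It is $1-o(1)$ for $k=0$, and by~\eqref{eq:basic} it changes by $o(1)$ when $k$ changes by one. So it is $1-o(1)$ for all $|k|\le\sqrt d$.

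For $k=\pm\lfloor\sqrt d\rfloor$ and large $d$, we obtain
\[
\frac12\le\pi_{d+k}(D)=\frac{\E[\e^{-k(X_d-z_d)}\mathbf 1_{\{X_d\in D\}}]}{\E[\e^{-k(X_d-z_d)}]}\le\frac{\e}{\E[\e^{-k(X_d-z_d)}]}.
\]
Both exponential moments are thus at most $2\e$, so the variables $d(X_d-z_d)^2$ are uniformly integrable. They tend to zero in probability, and therefore $d\sigma_d^2\le d\,\E[(X_d-z_d)^2]\to0$.
\end{proof}

\end{document}
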